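# Three scaling regimes in weakly stochastic directed sandpiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional directed sandpiles in which each toppling departs from a deterministic rule with probability $p$. We prove matching upper and lower bounds on the integrated distributions of avalanche duration and size, with constants independent of $p$. Every $p>0$ leads asymptotically to the directed Manna exponents, but the crossover from the deterministic class is not monotonic. Between depths $p^{-1}$ and $p^{-4}$ there is a third scaling regime, whose exponents $\tau_t=D=11/6$ and $\tau_s=16/11$ exceed those of both known classes. Letting $p$ decay with depth produces every duration exponent between $3/2$ and $7/4$.

PACS numbers: 05.65.+b, 05.70.Ln

---

Sandpile automata are the standard examples of self-organized criticality. Their toppling rules can be deterministic, as in the model of Bak, Tang and Wiesenfeld [1], or random, as in that of Manna [2]. Much of the work on their classification concerns whether this choice changes the critical exponents.

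The clearest evidence comes from directed models. Dhar and Ramaswamy solved the deterministic case and found, in $d=2$, the exponents $\tau_t=D=3/2$ and $\tau_s=4/3$ [3]; rules with more neighbors are treated in Ref. [4]. Pastor-Satorras and Vespignani showed numerically that two directed Manna models have different exponents, and attributed the difference to multiple topplings [5]. Paczuski and Bassler [6] and Kloster, Maslov and Tang [7] then obtained $\tau_t=D=7/4$ and $\tau_s=10/7$. The former used dimensional analysis of a Langevin equation, and the latter a scaling argument for the number of sites that receive an odd number of grains. Later simulations of a related model gave the slightly larger value $\tau_t\simeq1.78$ [8].

These exponents concern rules with a fixed amount of randomness. They leave open how one class turns into the other when the randomness is weak. Crossovers have been studied numerically in isotropic [9] and non-Abelian [10] sandpiles. The observation closest to ours is due to Alcaraz and Rittenberg [8], who found that the effective exponent of a nearly deterministic one-dimensional pile overshoots its limit.

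In this letter we determine the whole two-dimensional crossover, rigorously and up to constant factors. At fixed $p$ the result confirms the exponents predicted in Refs. [6,7]. Its main content is the uniformity in $p$, which reveals two crossover lengths and a new set of exponents between them.

The model is defined on sites $(x,t)$, with $x\in\mathbb Z$ and row index $t\ge0$. Fix a threshold $K\ge2$, a range $R\ge1$, and $\delta>0$. A site with at least $K$ grains topples: it loses $K$ grains and sends $\xi(y)$ of them to $(x+y,t+1)$, for $|y|\le R$. The vector $\xi$ has nonnegative integer entries with sum $K$, and is drawn independently at each toppling.

We single out one such vector $v$, the regular rule. We require that its support contain at least two sites, and that the differences between these sites have greatest common divisor one. A toppling with $\xi\ne v$ is called *irregular*, and we assume only that
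$$p=\mathbb P(\xi\ne v)\le1-\delta .$$
The deterministic model of Ref. [5] has $v=(1,1,1)$ and $p=0$. Its exclusive and nonexclusive stochastic models have $v=(0,1,1)$, with $p=2/3$ and $p=7/9$ respectively.

By the Abelian property [11] we may relax one row at a time. Each height then changes, modulo $K$, by an amount determined in the rows above. Independent heights $z$, uniform on $\{0,\dots,K-1\}$, are therefore stationary [6]. We add a grain at the origin in this state and condition on its toppling. The number $u_t(x)$ of topplings at $(x,t)$ starts from $u_0=\mathbf 1_{\{0\}}$ and obeys
$$w_t(y)=\frac1K\sum_x\sum_{j=1}^{u_t(x)}\xi_{t,x,j}(y-x),\qquad u_{t+1}(y)=\Big\lfloor w_t(y)+\frac{z(y,t+1)}K\Big\rfloor. \tag{1}$$
With periodic boundaries and width $L$, the process is the same in the rows $t<L/(2R)$.

Let $M_t=\sum_xu_t(x)$. The duration of the avalanche is $T=\min\{t:M_t=0\}$, and its size is $S=\sum_tM_t$. We measure multiple topplings by $I_t=\mathbb E\sum_xu_t(x)^2$. The symbols $c,C$ denote positive constants that depend only on $K,R,\delta$, and $f\asymp g$ means $cg\le f\le Cg$. Define
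$$h(t)=\min\{(1+pt)^{1/3},\,t^{1/4}\},\qquad m(t)=t^{1/2}h(t). \tag{2}$$
Our main result is the following. *For every rule as above, and all integers $t\ge1$,*
$$\mathbb P(T>t)\asymp\frac1{m(t)},\qquad \mathbb P\big(S\ge t\,m(t)\big)\asymp\frac1{m(t)},\qquad I_t\asymp h(t). \tag{3}$$
Table I lists the resulting regimes.

| Depth | $\mathbb P(T>t)$ | Size | $\mathbb P(S\ge s)$ | $\tau_t=D$ | $\tau_s$ |
|---|---|---|---|---|---|
| $t\le p^{-1}$ | $t^{-1/2}$ | $s\le p^{-3/2}$ | $s^{-1/3}$ | $3/2$ | $4/3$ |
| $p^{-1}\le t\le p^{-4}$ | $p^{-1/3}t^{-5/6}$ | $p^{-3/2}\le s\le p^{-7}$ | $p^{-2/11}s^{-5/11}$ | $11/6$ | $16/11$ |
| $t\ge p^{-4}$ | $t^{-3/4}$ | $s\ge p^{-7}$ | $s^{-3/7}$ | $7/4$ | $10/7$ |

TABLE I. Integrated distributions, up to factors bounded independently of $p$. In each regime the exponents are defined by $\mathbb P(T>t)\propto t^{1-\tau_t}$, $\mathbb P(S\ge s)\propto s^{1-\tau_s}$ and $t\,m(t)\propto t^D$.

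The proof is a moment analysis that needs no finite size scaling hypothesis. We first show that the survival probability is comparable to $1/\mathbb EM_t^2$. We then bound this second moment from below and from above, and finally treat the sizes.

Equation (1) is a random rounding. Given the history up to and including $w_t$, the variables $u_{t+1}(y)$ are independent. Each equals $\lfloor w_t(y)\rfloor$ plus a Bernoulli variable whose mean is the fractional part $\{w_t(y)\}$. Its variance is $\psi(w_t(y))$, where
$$\psi(w)=\{w\}(1-\{w\}).$$
Put $\mu=\mathbb E\xi/K$ and $\mu_0=v/K$. Then $\mathbb Eu_t$ is the convolution power $\mu^{*t}$, and $M_t$ is a martingale of mean one, as in Ref. [7]. With $A_t=\sum_y\psi(w_t(y))$ and $a_t=\mathbb EA_t$, we have
$$V_t:=\mathbb EM_t^2=1+\sum_{i<t}a_i. \tag{4}$$
We also write $Q_t=\mathbb P(T>t)$ and $H_t=V_t/\sqrt t$. Most of the work goes into showing that $H_t\asymp h(t)$.

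Avalanches obey a superposition principle. Given two toppling profiles $u,u'$ in one row, form $w,w'$ with independent toppling vectors, and set $z'=(z+Kw)\bmod K$. Then
$$\lfloor w+w'+z/K\rfloor=\lfloor w+z/K\rfloor+\lfloor w'+z'/K\rfloor .$$
Given the past and $w,w'$, the heights $z'$ are again independent and uniform. Hence the process started from $u+u'$ is the sum of two dependent processes, distributed as those started from $u$ and from $u'$.

The function $\psi$ is a concave increasing function of the distance to $\mathbb Z$, vanishing on $\mathbb Z$. It therefore satisfies $|\psi(w+w')-\psi(w)|\le\psi(w')\le|w'|$. Let the subscript $u$ indicate the initial profile, let $|u|=\sum_xu(x)$, and put $f_t(x)=\mathbb P(u_t(x)>0)$. Superposition gives
$$\begin{gathered}\mathbb P_u(M_t>0)\le|u|Q_t,\qquad \mathbb P_u(u_t(x)>0)\le(u*f_t)(x),\\ |\mathbb E_{u+u'}A_t-\mathbb E_uA_t|\le|u'|\,a_t.\end{gathered} \tag{5}$$
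In particular $\mathbb E_uA_t\le|u|a_t$. Applying this to $u=u_1$, and using $a_0\le1$, we obtain
$$a_{t+1}\le a_t\le1,\qquad ta_t\le V_t,\qquad V_{kt}\le kV_t\quad(k=1,2,\dots). \tag{6}$$

The third moment satisfies an analogue of the tree-graph inequality of percolation [12],
$$\mathbb EM_t^3\le4V_t^2. \tag{7}$$
To prove it, note that $\Delta_i=M_{i+1}-M_i$ is conditionally a sum of independent centered Bernoulli variables. Its conditional variance is $A_i$, and its conditional third moment is at most $A_i$. Thus $\mathbb EM_t^3\le V_t+3\sum_{i<t}\mathbb E[M_iA_i]$.

Set $F_r(u)=\mathbb E_u\sum_{i<r}A_i$. Expanding $M_i=1+\sum_{j<i}\Delta_j$ gives
$$\sum_{i<t}\mathbb E[M_iA_i]=V_t-1+\sum_{j<t}\mathbb E[\Delta_jF_{t-j-1}(u_{j+1})].$$
By Eq. (5), changing one Bernoulli variable changes $F_{t-j-1}(u_{j+1})$ by at most $V_t$. The conditional covariance of that variable with $F_{t-j-1}(u_{j+1})$ is therefore at most $V_t$ times its variance. The $j$th term is at most $a_jV_t$, so the right side is at most $V_t^2$. This proves Eq. (7).

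We can now show that
$$Q_t\asymp1/V_t. \tag{8}$$
The bound $Q_t\ge1/V_t$ is the Cauchy–Schwarz inequality. For the converse we use an induction on scales, in the spirit of Refs. [13,14]. Let $E$ be the event $M_t\ge V_t/2$. Since $\mathbb E[M_t^2;E]\ge V_t/2$, Cauchy–Schwarz and Eq. (7) give $\mathbb E[M_t;E]\ge1/16$. If $Q_r\ge4/V_t$, then $M_tQ_r\ge2$ on $E$, and Eq. (5) yields
$$Q_{t+r}\le\mathbb E\min\{1,M_tQ_r\}\le\tfrac{31}{32}Q_r .$$
Consequently $Q_{kt}\le\max\{4/V_t,(31/32)^{k-1}Q_t\}$. Fix $k\ge2$ with $k(31/32)^{k-1}\le1$. By Eq. (6), $Q_{kt}V_{kt}\le\max\{4k,Q_tV_t\}$, so $Q_tV_t$ is bounded along the powers of $k$. Monotonicity and Eq. (6) extend the bound to all $t$.

A consequence is a bound on the mean number $N_t=\sum_xf_t(x)$ of distinct sites that topple in row $t$:
$$N_t\le C/H_t. \tag{9}$$
Indeed, Eq. (5) gives $f_{r+t}\le\mu^{*r}*f_t$, so $N_t$ is nonincreasing. Let $b$ be the mean of $\mu$, and set $B_t=\sup_x|x-bt|^4f_t(x)$. We have
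$$|x-2bt|^4\le\tfrac32|x-y-bt|^4+C|y-bt|^4 .$$
Since $f_t\le Q_t$ and the fourth central moment of $\mu^{*t}$ is at most $Ct^2$, it follows that $B_{2t}\le\frac32B_t+Ct^2Q_t$. By Eqs. (6) and (8), the ratio $\beta_t=B_tV_t/t^2$ obeys $\beta_{2t}\le\frac34\beta_t+C$. It is thus bounded along powers of two, where we obtain
$$f_t(x)\le CV_t^{-1}\min\{1,\,t^2|x-bt|^{-4}\}.$$
Summing over $x$ gives Eq. (9) for these $t$. Monotonicity and Eq. (6) give it for all $t$.

The link between $V_t$ and multiple topplings comes from the two-point function, as in the deterministic solutions [3,4]. The toppling noise and the rounding noise are centered and orthogonal. Taking Fourier transforms in $x$, we find
$$\mathbb E|\hat u_{t+1}(\theta)|^2=|\hat\mu(\theta)|^2\,\mathbb E|\hat u_t(\theta)|^2+\gamma(\theta)+a_t, \tag{10}$$
where $\gamma(\theta)$ is the variance of $\hat\xi(\theta)/K$. Since $\xi-v$ has sum zero, $\gamma(\theta)\le Cp\theta^2$.

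From $\mu\ge\delta\mu_0$ and the assumption on $v$, we have $1-|\hat\mu(\theta)|^2\asymp\theta^2$ on $[-\pi,\pi]$. Hence
$$\int|\hat\mu|^{2n}d\theta\asymp(n+1)^{-1/2},\qquad\int\theta^2|\hat\mu|^{2n}d\theta\le C(n+1)^{-3/2},$$
and the same holds for $\mu_0$. Let $g_t=\mathbb E\sum_x(u_t(x+1)-u_t(x))^2$. Iterating Eq. (10) and integrating gives
$$cH_t\le I_t\le C(H_t+p),\qquad g_t\le C\big(H_t/\sqrt t+p\big). \tag{11}$$
Here $\gamma$ contributes at most $Cp$. The upper bounds also use Chebyshev's sum inequality: since $a_i$ is nonincreasing,
$$\sum_{i<t}a_i(t-i)^{-\nu}\le\frac{V_t}t\sum_{n=1}^tn^{-\nu}\qquad(\nu=\tfrac12,\tfrac32).$$

We turn to the lower bound $H_t\ge c\,h(t)$, and first estimate the noise created in a single row. Every entry of $v$ is smaller than $K$, and $\xi$ and $v$ have equal sums. An irregular $\xi$ therefore differs from $v$ *modulo $K$* in some entry. For some fixed offset $y_0$, this happens with probability at least $p/(2R+1)$. Since also $\mathbb P(\xi=v)\ge\delta$, we have $|\mathbb Ee^{2\pi\mathrm i\xi(y_0)/K}|\le e^{-cp}$.

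Given $u_t$, the variable $w_t(x+y_0)$ is a sum of independent terms that include $u_t(x)$ copies of $\xi(y_0)/K$. The inequality $\psi(w)\ge c(1-\cos2\pi w)$ then gives
$$\frac{H_t}{\sqrt t}\ge a_t\ge c\,\mathbb E\sum_x\min\{1,pu_t(x)\}\ge c\min\{p,1/I_t\}. \tag{12}$$
The last step holds because the sites with $u_t(x)\le2I_t$ carry at least half of $\mathbb EM_t=1$.

Now $1\le I_t\le C(H_t+p)$, so $H_t\ge c$ when $p$ is below a small constant. For larger $p$, either $H_t\ge1$, or $I_t\le C$ and Eq. (12) gives $H_t\ge c$. In all cases,
$$H_t\ge c,\qquad I_t\asymp H_t. \tag{13}$$
Returning to Eq. (12), we see that for each fixed $\varepsilon>0$,
$$pH_t\ge\varepsilon\quad\Longrightarrow\quad H_t\ge c(\varepsilon)\,t^{1/4}. \tag{14}$$

When $pH_t$ is small, we must account for the noise that an irregular toppling goes on producing in later rows. We do this by showing that the profile cannot stay flat over long intervals. Fix $t$, and put $\Lambda=C_1H_t$ and $g=C_1(H_t/\sqrt t+p)$. By Eqs. (6), (11) and (13), we can choose the constant $C_1$ so that
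$$I_i\le\Lambda/4,\qquad\max\{g_i,a_i,p\}\le g\qquad(t\le i\le2t).$$
Set $\ell=1/(32\Lambda g)$. If $\ell<R+1$, then $H_t^2/\sqrt t+pH_t\ge c$, and with Eq. (14) this gives $H_t\ge ct^{1/4}$. We may therefore assume $\ell\ge R+1$.

Fix a smooth probability density $\phi$, supported in $[-3,3]$ and positive on $[-2,2]$. For real $x$, define the smoothed profile by
$$\kappa(x)=\frac1\ell\int_0^1\phi\Big(\frac{x-y}\ell\Big)dy,\qquad\bar u(x)=\sum_j\kappa(x-j)u(j).$$
The kernel satisfies $\sum_j\kappa(x-j)=\int\kappa=1$ and $\kappa\le C/\ell$. It vanishes for $|x|>3\ell+1$, and is at least $c/\ell$ for $|x|\le\ell+R$. We follow the functional
$$\Phi(u)=\int\psi(\bar u(x))\,dx,\qquad0\le\Phi(u)\le|u|.$$

Diffusion changes $\Phi$ only slightly. Since $\psi$ is 1-Lipschitz and the integral is translation invariant, Taylor's formula about $x-b$ gives
$$|\Phi(\mu*u)-\Phi(u)|\le C\|\bar u''\|_{L^1}\le\frac C\ell\sum_j|u(j+1)-u(j)|.$$
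For $u=u_i$ the differences are integers, so they are bounded in absolute value by their squares. The expectation is thus at most $Cg/\ell$.

To treat the noise, write $\bar u_{i+1}=X+Y$ with $X=\overline{\mu*u_i}$. Given $u_i$, the function $Y$ has mean zero. Summing the variances of the roundings and of the toppling vectors gives
$$\mathbb E\int Y^2dx\le C(a_i+p)\|\kappa\|_{L^2}^2\le Cg/\ell .$$
Call $x$ *flat* if $u_i$ has a constant value $n$ on the integers in $[x-4\ell,x+4\ell]$. At such a point $X(x)=n$. For every $x$ we have
$$\mathbb E[\psi(X+Y)\mid u_i]\ge\psi(X)-\mathbb E[Y^2\mid u_i]+\mathbf 1_{\{x\text{ flat}\}}\,\mathbb E\big[|Y|\;\big|\;u_i\big]. \tag{15}$$
At flat points this follows from $\psi(n+Y)\ge|Y|-Y^2$. Elsewhere it is Jensen's inequality for $\chi(w)=w^2+\psi(w)$, which is convex because it interpolates $w^2$ linearly between integers.

Consider a flat point with $1\le n\le\Lambda$. Its window contains at most $9\ell\Lambda$ topplings, and $9\ell\Lambda p\le9/32$. With probability at least $\ell np/2$, exactly one of them is irregular and that one lies within distance $\ell$ of $x$. On this event $w_i(j)$ is not an integer for some $j$ with $|j-x|\le\ell+R$. The two roundings at $j$ each have probability at least $1/K$, and they give values of $Y(x)$ that differ by at least $c/\ell$. Therefore
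$$\mathbb E\big[|Y(x)|\;\big|\;u_i\big]\ge cpn .$$

Such points carry at least half of the mean mass. Each nonzero difference of $u_i$ destroys flatness on a set of length at most $8\ell$, so
$$\mathbb E\int u_i(\lfloor x\rfloor)\,\mathbf 1_{\{x\text{ flat},\ u_i(\lfloor x\rfloor)\le\Lambda\}}\,dx\ge1-\frac{I_i}\Lambda-8\ell\Lambda g_i\ge\frac12 .$$
Integrating Eq. (15) and collecting these estimates, we arrive at
$$\mathbb E\Phi(u_{i+1})-\mathbb E\Phi(u_i)\ge cp-Cg/\ell. \tag{16}$$

Sum Eq. (16) over $t\le i<2t$. Since $0\le\mathbb E\Phi(u_i)\le1$ and $g/\ell=32\Lambda g^2$, we obtain
$$pt\le C\big(1+H_t^3+p^2tH_t\big).$$
If $pH_t$ is below a small constant, the last term can be absorbed on the left, and Eq. (13) gives $H_t^3\ge c(1+pt)$. Otherwise Eq. (14) applies. This proves $H_t\ge c\,h(t)$.

For the upper bound, we show that the *parity* of the toppling number evolves linearly, except at a few sites. Given $u_i$ and $y$, put $n=\lfloor(\mu_0*u_i)(y)\rfloor$. Call $y$ *steep* if $u_i(x)\notin\{n,n+1\}$ for some $x$ with $v(y-x)>0$. The linearity of $\chi$ on $[n,n+1]$ gives
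$$(\mu_0*u_i^2)(y)-\chi\big((\mu_0*u_i)(y)\big)=\sum_x\mu_0(y-x)\,(u_i(x)-n)(u_i(x)-n-1).$$
The right side is always nonnegative, and is at least $2/K$ at a steep site.

Only irregular topplings contribute to $e_i=w_i-\mu_0*u_i$, and their mean number in a row is $p$. Thus $\mathbb E\|e_i\|_1\le2p$. We also have $\big||\hat\mu|^2-|\hat\mu_0|^2\big|\le Cp\theta^2$ and $g_i\le C$, whence
$$\mathbb E\|w_i\|_2^2\le\mathbb E\|\mu*u_i\|_2^2+Cp\le\mathbb E\|\mu_0*u_i\|_2^2+Cp .$$
Since $\psi$ is 1-Lipschitz, it follows that
$$\begin{aligned}I_{i+1}=\mathbb E\sum_y\chi(w_i(y))&\le\mathbb E\sum_y\chi\big((\mu_0*u_i)(y)\big)+Cp\\&\le I_i-\frac2K\,\mathbb E\#\{\text{steep sites}\}+Cp .\end{aligned}$$
Call $y$ *bad* if it is steep or if $e_i(y)\ne0$, and let $d_i$ be the mean number of bad sites. Sites of the second kind contribute at most $(2R+1)p$. Summing the last inequality, with $I_0=1\le I_{2t}$, gives
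$$\sum_{i<2t}d_i\le Cpt. \tag{17}$$

Let $\sigma_i=u_i\bmod2$, with values in $\{0,1\}$. At a site $y$ that is not bad, $u_{i+1}(y)$ equals $n+1$ with probability equal to the $\mu_0$-weight of its predecessors with value $n+1$. Otherwise it equals $n$. The conditional mean of $\sigma_{i+1}(y)$ is then exactly $(\mu_0*\sigma_i)(y)$. Hence
$$\sigma_{i+1}=\mu_0*\sigma_i+\eta_i+\zeta_i .$$
Here $\eta_i$ is determined by $(u_i,w_i)$, vanishes off the bad sites, and has $|\eta_i|\le1$. Given $(u_i,w_i)$, the $\zeta_i(y)$ are independent and centered, with variances $\psi(w_i(y))$. The parity thus receives as much rounding noise as $u$ itself, although it stays bounded.

Take $1\le r\le t$. The interval $[t,2t)$ contains $\lfloor t/r\rfloor$ disjoint blocks of $r$ rows. By Eq. (17), one of them, say $[i,i+r)$, has $\sum_{j<r}d_{i+j}\le Cpr$. Set
$$W_j=\mathbb E\big\|\mu_0^{*(r-j)}*\sigma_{i+j}\big\|_2^2,\qquad0\le j\le r .$$
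For $0\le f\le1$ we have $\|f+\eta\|_2^2\ge\|f\|_2^2-2\|\eta\|_1$. Also $\|\mu_0^{*k}\|_2^2\ge c/\sqrt r$ for $k<r$. Therefore
$$W_{j+1}\ge W_j-2d_{i+j}+c\,a_{i+j}/\sqrt r .$$
We sum over $j<r$, using $W_0\ge0$, $W_r\le N_{i+r}\le N_t$ and $a_{i+j}\ge a_{2t}$. This gives the first of the two bounds
$$a_{2t}\le C\big(N_t/\sqrt r+p\sqrt r\big),\qquad a_{2t}\le a_t\le CN_t. \tag{18}$$
The second holds because $w_t$ vanishes farther than $R$ from the sites that topple.

Write $h=h(t)$, and suppose first that $H_t\ge h$. Then $N_t\le C/h$ by Eq. (9), and we claim that $a_{2t}\le Ch/\sqrt t$. If $h=t^{1/4}$, this is the second bound in Eq. (18). Otherwise $h^3=1+pt$ and $1\le h^4\le t$, and the claim follows from the first bound with $r=\lfloor t/h^4\rfloor$. Since $V_{4t}-V_{2t}\le2ta_{2t}$, we conclude that
$$V_{4t}\le V_{2t}+Cm(t). \tag{19}$$
If instead $H_t<h$, then $V_{4t}\le4V_t\le4m(t)$, so Eq. (19) holds for every $t$. Because $m(2t)\ge\sqrt2\,m(t)$, summing along powers of two and using Eq. (6) gives $V_t\le Cm(t)$.

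We have shown that $V_t\asymp m(t)$. With Eqs. (8) and (13), this proves the first and third statements in Eq. (3).

It remains to treat the sizes. The truncated size $S_t=\sum_{i<t}M_i$ has mean $t$, so
$$\mathbb P\big(S\ge t\,m(t)\big)\le Q_t+\mathbb P\big(S_t\ge t\,m(t)\big)\le C/m(t).$$
The martingale property and Eqs. (6) and (7) give
$$\mathbb ES_t^2=\sum_{i,j<t}V_{\min(i,j)}\asymp t^2V_t,\qquad\mathbb ES_t^3\le4t^3V_t^2 .$$
The event $S_t\ge\mathbb ES_t^2/(2t)$ carries at least half of $\mathbb ES_t^2$. By Hölder's inequality, its probability is at least $(\mathbb ES_t^2/2)^3/(\mathbb ES_t^3)^2\ge c/V_t$. Thus $\mathbb P(S\ge ctV_t)\ge c/V_t$. Replacing $t$ by a large constant multiple of $t$ completes the proof of Eq. (3).

The intermediate exponents have a simple geometric interpretation, which is heuristic and was not used above. Where sites topple $n$ times, irregular topplings occur at rate $pn$ per site. They create pairs of steps in the toppling profile, which diffuse and annihilate, and so reach a density of order $\sqrt{pn}$ [15]. Rounding noise acts mainly at these steps. Over $t$ rows it builds up fluctuations $n^2\sim\sqrt{pn}\,\sqrt t$, which gives $n\sim(pt)^{1/3}$. Multiple topplings therefore amplify the noise that produces them. The amplification stops when $pn\sim1$, that is, at $t\sim p^{-4}$. By then the pile has caught up with a fully stochastic one, which explains why the last line of Table I contains no power of $p$.

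The uniformity of our bounds also yields models with other asymptotic exponents. Fix $\alpha\ge0$, and let the irregularity probability be $p_j=2^{-\alpha j-1}$ in the rows $2^j\le t<2^{j+1}$, with $p_0$ also used in row zero. Let the superscript $(j)$ refer to the homogeneous pile with parameter $p_j$. Applying Eq. (5) at row $2^j$, where the mean number of topplings is still one, gives
$$Q_{2^{j+1}}\le Q^{(j)}_{2^j},\qquad V_{2^{j+1}}-V_{2^j}\le V^{(j)}_{2^j}.$$
We insert the homogeneous estimates, sum the second inequality as a geometric series, and use $Q_t\ge1/V_t$. The result is
$$\mathbb P(T>t)\asymp t^{1-\tau_t},\qquad\tau_t=\begin{cases}7/4,&\alpha\le1/4,\\(11-2\alpha)/6,&1/4\le\alpha\le1,\\3/2,&\alpha\ge1.\end{cases} \tag{20}$$
Randomness that decays as $t^{-1/4}$ is thus enough to produce the Manna exponent, while randomness that decays as $t^{-1}$ leaves the deterministic exponent unchanged.

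In summary, we have determined the integrated avalanche distributions of a general family of two-dimensional directed sandpiles, uniformly in the strength of the randomness. The homogeneous models have exactly two sets of asymptotic exponents, one for $p=0$ and one for $p>0$. For small $p$ these are separated by a regime with $\tau_t=11/6$, which spans three times as many decades in depth as the initial deterministic regime. An effective exponent above $7/4$ can therefore persist over arbitrarily many decades in a model whose asymptotic exponent is $7/4$. The exact crossover scaling functions, and the crossover in $d=3$, are not determined here.
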